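\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bk}{{\bf k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}

\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Frobenius Manifolds From The Hard Lefschetz Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach an algebraic Frobenius supermanifold to every Poincar\'e duality
algebra with the hard Lefschetz property. The de Rham and Dolbeault Frobenius
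manifolds of a closed K\"ahler manifold, for all K\"ahler classes, are
identified with its germs, and so are the Frobenius manifolds of hard Lefschetz
symplectic manifolds. We classify these germs up to isomorphism. We show that
they agree with quantum cohomology only when both potentials are cubic, which
disproves a conjecture of Cao and Zhou. We also extend the formality theorem of
Cirici and Horel to the symplectic case.
\end{abstract}

\maketitle

Barannikov-Kontsevich \cite{Bar-Kon} and Manin \cite{Man} showed how to obtain a
formal Frobenius manifold from a differential Gerstenhaber-Batalin-Vilkovisky
(dGBV) algebra. A closed K\"ahler manifold $(X,\omega)$ carries two such
algebras, one on its Dolbeault complex and one on its de Rham complex.
Cao-Zhou \cite{Cao-Zho1, Cao-Zho2} constructed the corresponding Frobenius
manifolds, and the main theorem of \cite{Cao-Zho2} says that, for a fixed
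K\"ahler metric, they coincide. It was conjectured in \cite{Cao-Zho1} that this
Frobenius manifold is the quantum cohomology of $X$, and that it is the mirror
image of the one in \cite{Bar-Kon}. Merkulov \cite{Mer} extended the de Rham
construction to symplectic manifolds with the hard Lefschetz property.

The strongest identification known to us is due to Cirici-Horel \cite{Cir-Hor}.
They proved that the hypercommutative algebras on the two complexes of a closed
K\"ahler manifold are formal and quasi-isomorphic. This reduces the structure on
cochains to the structure on cohomology, but does not say what the latter is.
Guan-Muro \cite{Gua-Mur} proved that a certain hypercommutative structure on the
de Rham complex of a Poisson manifold is always trivial. That structure comes
from another trivialization of the operator $\Delta$, and we shall see that it
differs in general from the one of Cao-Zhou and Merkulov. In the physics
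literature, Bershadsky-Sadov \cite{Ber-Sad} argued that the underlying theory of
K\"ahler gravity depends on the metric only through its class. They also argued
that the theories for different classes are related by a flat connection on the
K\"ahler cone and a rescaling by the square of the volume.

In this paper, we determine all these Frobenius manifolds. Let $H$ be the
cohomology ring of $X$. From $H$ and its integral alone we construct, by solving
a system of linear equations, an algebraic Frobenius supermanifold $\cM(H)$. It
is the Zariski open set of those $\tau\in H$ whose component in $H^2$ satisfies
the hard Lefschetz theorem. Our main result, Theorem \ref{thm:main}, is that
\emph{for every hard Lefschetz symplectic form $\omega$, the de Rham Frobenius
manifold of $(X,\omega)$ is the germ of $\cM(H)$ at $[\omega]$, with the metric
multiplied by the square of the volume; for a K\"ahler form, so is the Dolbeault
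Frobenius manifold}. Thus the Frobenius manifolds of all metrics and all complex
structures on $X$ are pieces of a single one, and their potentials are algebraic
functions.

This makes a complete classification possible. Let $\Lambda$ be the dual
Lefschetz operator on $H$. Two of these Frobenius manifolds are isomorphic if and
only if the cohomology rings and integrals can be identified so that the two
operators $\Lambda$ differ by an operator of order at most two
(Theorem \ref{thm:class}). The potential is cubic if and only if $\Lambda$ itself
has order at most two (Theorem \ref{thm:cubic}). The identification with quantum
cohomology holds if and only if this is so and all genus zero Gromov-Witten
invariants of nonzero degree vanish (Theorem \ref{thm:GW}). Both conjectures of
\cite{Cao-Zho1} fail for the quintic threefold. Finally, for a hard Lefschetz
symplectic manifold, we show that the structure on cochains is determined by the
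real homotopy type and $[\omega]$, and that it is formal exactly when the
manifold is (Theorem \ref{thm:chain}).

Several of our tools are borrowed. The series $e^{\Gamma/z}$, and the
construction of flat coordinates from a pair of opposite subspaces, come from
Barannikov \cite{Bar}. A change of trivialization of $\Delta$ is known to act by
Givental's group, see Khoroshkin-Markarian-Shadrin \cite{KMS} and
Dotsenko-Shadrin-Vallette \cite{DSV}. Together with \cite{Gua-Mur}, this suggests
the formula in Proposition \ref{prop:exact}, which we prove directly. The path
algebra argument in Lemma \ref{lem:path} is adapted from Cirici-Wilson
\cite{Cir-Wil}.

\section{The potential of a dGBV algebra}

This section recalls the construction of \cite{Bar-Kon, Man} and puts its
potential in a convenient form.

\subsection{Conventions}
The ground field $\bk$ has characteristic zero. A formal power series on a super
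vector space $H$ is determined by its values at the even elements
$x\in\fm\otimes H$, where $\fm$ runs over the maximal ideals of finite
dimensional local supercommutative algebras. We compute with such $x$, and
likewise with even tangent vectors, so that few signs appear. Extensions of
scalars are left implicit. The letter $z$ is an even variable, and $[f]_+$ is the
polynomial part of a Laurent series $f$ in $z^{-1}$.

We identify an element of a supercommutative algebra with multiplication by it.
An operator $D$ has {\em order $\leq2$} if $[[[D,a],b],c]=0$ for all $a,b,c$. It
is enough that all these operators annihilate $1$ (Koszul \cite{Kos}). If $D$ has
order $\leq2$ and $D1=0$, then for even nilpotent $f$,
\begin{equation}\label{eqn:exp}
e^{-f}D(e^f)=Df+\tfrac12\bigl(D(f^2)-2fDf\bigr).
\end{equation}

\subsection{Frobenius supermanifolds from dGBV algebras}
A {\em dGBV algebra} is a unital supercommutative algebra $\cA$ with an odd
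derivation $\delta$ and an odd operator $\Delta$ of order $\leq2$, such that
$\Delta1=0$ and $\delta^2=\Delta^2=\delta\Delta+\Delta\delta=0$. We call it
{\em admissible} if the following conditions hold.
\begin{enumerate}
\item $H=H(\cA,\delta)$ is finite dimensional.
\item There is an even functional $\int$ on $\cA$ with
$$\int(\delta a)b=(-1)^{|a|+1}\int a\,\delta b,\qquad
\int(\Delta a)b=(-1)^{|a|}\int a\,\Delta b,$$
such that $\int ab$ induces a nondegenerate pairing on $H$.
\item $\Ker\delta\cap\Img\Delta=\Ker\Delta\cap\Img\delta=\Img\delta\Delta$.
\end{enumerate}
Put $Z=\Ker\delta\cap\Ker\Delta$. Then $H=Z/\Img\delta\Delta$. Fix an even linear
section $\iota:H\to Z$ with $\iota(1)=1$. There is a {\em normalized universal
solution} $\Gamma=\iota x+\Delta B$ of the Maurer-Cartan equation
\begin{equation}\label{eqn:MC}
\delta\Gamma+\tfrac12\Delta(\Gamma^2)=0,
\end{equation}
where $B$ is an odd power series in $x$ without constant or linear terms. The
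formal Frobenius manifold of $\cA$ has flat coordinates $x$, metric $\int ab$,
and potential
$$\Phi(x)=\int\Bigl(\tfrac16\Gamma^3-\tfrac14(\Gamma-\iota x)\Gamma^2\Bigr).$$
See Manin \cite[\S6]{Man} and Cao-Zhou \cite[\S\S2--3]{Cao-Zho3}. The cubic term
of $\Phi$ is $\frac16\int x^3$, and there are no lower terms. An isomorphism of
two such formal Frobenius manifolds preserves the flat metric. It is therefore an
even linear map which preserves the pairing and the potential.

\subsection{A generating series}
Define $\pi:\cA\to H$ by $\int\pi(a)c=\int a\,\iota(c)$ for all $c\in H$. Then
$\pi$ vanishes on $\Img\Delta$ and sends a $\delta$-closed element to its class.
Set
$$J(x)=\pi(e^{\Gamma/z})=1+\frac xz+\frac{J_2(x)}{z^2}+\frac{J_3(x)}{z^3}+\cdots.$$

\begin{lemma}\label{lem:potential}
We have $\Phi=\frac12\int(xJ_2-J_3)$, and $\partial_a\Phi=\int aJ_2$ for $a\in H$.
\end{lemma}

\begin{proof}
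The first formula follows from $\int xJ_2=\frac12\int\iota(x)\Gamma^2$ and
$\int J_3=\frac16\int\Gamma^3$. By condition (2), the form
$\beta(B',B'')=\int(\delta\Delta B')B''$ is symmetric on odd elements. By
(\ref{eqn:MC}), $\int\Gamma^2\Delta B'=-2\beta(B,B')$ for odd $B'$. Hence
$$\partial_a\int\Gamma^2\Delta B=-4\beta(B,\partial_aB)
=2\int\Gamma^2\Delta\partial_aB.$$
It follows that
$\partial_a\Phi=\frac12\int\Gamma^2(\iota a+\Delta\partial_aB)
-\frac12\int\Gamma^2\Delta\partial_aB=\int aJ_2$.
\end{proof}

\section{The de Rham and Dolbeault potentials}

\subsection{A potential attached to an operator}
Let $H$ be a finite dimensional unital supercommutative algebra with an even
functional $\int$. Let $\lambda$ be an even nilpotent operator on $H$, of any
order, with $\lambda1=0$.

\begin{lemma}\label{lem:unique}
For each even $x\in\fm\otimes H$ there is a unique even $s\in\fm\otimes H[z]$
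such that
$$e^{z\lambda}e^{s/z}=1+\frac xz+O(z^{-2}).$$
\end{lemma}

\begin{proof}
The condition reads $F(s)=x$, where $F(s)=[z(e^{z\lambda}e^{s/z}-1)]_+$. For
$s'\in\fm^k\otimes H[z]$ we have $F(s+s')\equiv F(s)+e^{z\lambda}s'$ modulo
$\fm^{k+1}$. Since $e^{z\lambda}$ is bijective on $H[z]$, induction on $k$ shows
that $F$ is bijective.
\end{proof}

Denote the series $e^{z\lambda}e^{s/z}$ so obtained by
$J^\lambda(x)=\sum_kJ^\lambda_k(x)z^{-k}$, and put
$$\Phi^\lambda(x)=\tfrac12\int(xJ^\lambda_2-J^\lambda_3).$$
For example, $J^0=e^{x/z}$ and $\Phi^0=\frac16\int x^3$. The next lemma is a form
of the familiar expansion in connected graphs.

\begin{lemma}\label{lem:Wick}
Let $D$ be an even nilpotent operator of order $\leq2$ on a unital
supercommutative algebra $\cB$, with $D1=0$. For every even
$S\in\fm\otimes\cB[z]$ there is an even $S'\in\fm\otimes\cB[z]$ with
$e^{zD}e^{S/z}=e^{S'/z}$.
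\end{lemma}

\begin{proof}
The element $S_\epsilon=z\log(e^{\epsilon zD}e^{S/z})$ is a polynomial in
$\epsilon$ with coefficients in $\fm\otimes\cB[z,z^{-1}]$. By (\ref{eqn:exp}),
$$\partial_\epsilon S_\epsilon
=zDS_\epsilon+\tfrac12\bigl(D(S_\epsilon^2)-2S_\epsilon DS_\epsilon\bigr),
\qquad S_0=S.$$
By induction on the power of $\epsilon$, no negative power of $z$ occurs. Take
$S'=S_1$.
\end{proof}

\subsection{Exact dGBV algebras}
We call an admissible dGBV algebra {\em exact} (compare \cite{Gua-Mur}) if it is
given an even nilpotent operator $\Lambda$ of order $\leq2$ such that
$$\Lambda1=0,\qquad\Delta=[\Lambda,\delta],\qquad[\Lambda,\Delta]=0,\qquad
\int(\Lambda a)b=\int a\,\Lambda b.$$
In this case
\begin{equation}\label{eqn:gauge}
e^{z\Lambda}\delta e^{-z\Lambda}=\delta+z\Delta.
\end{equation}
The operator $\Lambda$ preserves $Z$ and commutes with $\delta\Delta$. So it
induces a self-adjoint operator $\Lambda_H$ on $H=Z/\Img\delta\Delta$. Since $Z$
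is not a subalgebra, $\Lambda_H$ need not have order $\leq2$.

\begin{proposition}\label{prop:exact}
For an exact admissible dGBV algebra, $J=J^{\Lambda_H}$ and
$\Phi=\Phi^{\Lambda_H}$.
\end{proposition}

\begin{proof}
Let $a\in\Ker\delta\Delta$. Then $a$ is orthogonal to $\Img\delta\Delta$, and
$\Lambda\iota c-\iota\Lambda_Hc\in\Img\delta\Delta$ for $c\in H$. Hence
$$\int(\Lambda a)\,\iota c=\int a\,\Lambda\iota c=\int a\,\iota\Lambda_Hc
=\int(\Lambda_H\pi a)\,c.$$
Thus $\pi\Lambda=\Lambda_H\pi$ on the $\Lambda$-invariant space $\Ker\delta\Delta$.

By (\ref{eqn:exp}), (\ref{eqn:MC}) and $\Delta\Gamma=0$, we have
$(\delta+z\Delta)e^{\Gamma/z}=0$. By (\ref{eqn:gauge}), the element
$b=e^{-z\Lambda}e^{\Gamma/z}$ is $\delta$-closed. Lemma \ref{lem:Wick} gives
$b=e^{S/z}$ with $S\in\fm\otimes\cA[z]$. As $\delta$ is a derivation, $S=z\log b$
is also $\delta$-closed. If $s\in\fm\otimes H[z]$ is its class, then
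$\pi b=e^{s/z}$. Since $b\in\Ker\delta\Delta$, we get
$$J=\pi(e^{z\Lambda}b)=e^{z\Lambda_H}e^{s/z}.$$
Now apply Lemma \ref{lem:unique} and Lemma \ref{lem:potential}.
\end{proof}

\subsection{Symplectic and K\"ahler manifolds}
Let $(X^{2n},\omega)$ be a closed connected symplectic manifold. We use the same
letter for $\omega$ and its class. Let $L$ be multiplication by $\omega$, and let
$h$ be multiplication by $k-n$ in degree $k$. Let $\Lambda$ be contraction with
the Poisson bi-vector, normalized by $\Lambda\omega=n$. Then $[L,\Lambda]=h$, and
$(L,h,\Lambda)$ is an $\mathfrak{sl}_2$-triple on forms.

Suppose that $X$ is {\em hard Lefschetz}, that is, $L^k:H^{n-k}(X)\to H^{n+k}(X)$
is bijective for all $k\geq0$. Then $(L,h)$ extends to a unique
$\mathfrak{sl}_2$-triple $(L,h,\Lambda_\omega)$ on $H^*(X)$. The operator
$\Lambda_\omega$ depends only on the cohomology ring and the class $\omega$. The
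{\em de Rham algebra} $(\Omega(X),d,[\Lambda,d])$ is admissible by Merkulov
\cite{Mer}. If $X$ is K\"ahler, the {\em Dolbeault algebra}
$(\Omega^{*,*}(X),\bar\partial,-\sqrt{-1}\partial^*)$ is admissible by Cao-Zhou
\cite{Cao-Zho1}. Harmonic forms then identify Dolbeault cohomology with
$H^*(X,\mathbb C)$. This respects the products, since both are determined by the
integrals of products of three harmonic forms.

\begin{theorem}\label{thm:formula}
The de Rham Frobenius manifold of a closed connected hard Lefschetz symplectic
manifold has potential $\Phi^{\Lambda_\omega}$. The Dolbeault Frobenius manifold
of a closed connected K\"ahler manifold has the same potential.
\end{theorem}

\begin{proof}
The operator $\Lambda$ is nilpotent, has order $\leq2$, and is self-adjoint for
$\int_X$ by \cite[Lemma 2.1]{Cao-Zho2}. The Poisson condition gives
$[\Lambda,[\Lambda,d]]=0$. So the de Rham algebra is exact. We have $[d,L]=0$ and
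$[\Delta,L]=-d$, so $L$ preserves $Z$. The surjection $Z\to H$ therefore carries
$(L,h,\Lambda)$ to an $\mathfrak{sl}_2$-triple $(L,h,\Lambda_H)$. By uniqueness,
$\Lambda_H=\Lambda_\omega$.

The K\"ahler identities $[\Lambda,\bar\partial]=-\sqrt{-1}\partial^*$ and
$[\Lambda,\partial^*]=0$ show that the Dolbeault algebra is exact. Harmonic forms
lie in $Z$ and are preserved by $L$, $h$ and $\Lambda$. So again
$\Lambda_H=\Lambda_\omega$. Proposition \ref{prop:exact} applies in both cases.
\end{proof}

\section{A Frobenius supermanifold modelled on the Lefschetz locus}

We now show that the potentials $\Phi^{\Lambda_\omega}$, for varying $\omega$, are
expansions of one function. From here until \S\ref{sec:chain}, $\Lambda$ stands
for $\Lambda_\omega$.

\subsection{Lefschetz algebras}
Let $H=\oplus_{k=0}^{2n}H^k$, $n\geq1$, be a finite dimensional graded commutative
algebra with $H^0=\bk$. Let $\int:H^{2n}\to\bk$ be a functional such that
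$\int ab$ is nondegenerate. Let $U\subset H^2$ be the Zariski open set of classes
with the hard Lefschetz property. We call $H$ a {\em Lefschetz algebra} if $U$ is
not empty. Let $\nu\in H^{2n}$ be the class with $\int\nu=1$, and put
$$V(a)=\frac1{n!}\int a^n\quad(a\in H^2),\qquad
\langle a,b\rangle=\int a\,(-1)^hb\quad(a,b\in H).$$

A class $\omega\in U$ makes $H$ a representation of $SL_2$. Let
$w=e^{-L}e^\Lambda e^{-L}$ be the Weyl element. Multiplying $2\times2$ matrices,
one finds
\begin{equation}\label{eqn:SL2}
e^{z\Lambda}=e^{\omega/z}\,w\,z^h\,e^{\omega/z},\qquad w^2=(-1)^h,\qquad
w(\omega^n/n!)=1.
\end{equation}
For the pairing $\int ab$, the adjoint of $(L,h)$ is $(L,-h)$. By uniqueness of
the triple, $\Lambda$ is self-adjoint, and hence so is $w$. Therefore
\begin{equation}\label{eqn:isometry}
\int(wa)(wb)=\langle a,b\rangle.
\end{equation}

\subsection{The construction}
Regard $H$ as an affine superspace, with general point $\tau=\sum_k\tau_k$, where
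$\tau_k$ is the component along $H^k$. Let $\cM(H)$ be the open set where
$\tau_2\in U$, and let $\cO$ be its ring of regular functions. Define an
$\cO$-linear operator on $\cO\otimes H[z]$ by
$$T_\tau f=[z^he^{\tau/z}f]_+.$$

\begin{lemma}\label{lem:T}
The operator $T_\tau$ is bijective. The element $u=T_\tau^{-1}\nu$ does not depend
on $\tau_0$, and $u_0=u|_{z=0}$ is invertible in $\cO\otimes H$.
\end{lemma}

\begin{proof}
For $a\in H$, the map $f\mapsto[e^{a/z}f]_+$ is a bijection of $H[z]$, with
inverse $f\mapsto[e^{-a/z}f]_+$. We have
$T_\tau f=[e^{\tau_0/z}T_{\tau-\tau_0}f]_+$ and $[e^{\tau_0/z}\nu]_+=\nu$. So we
may put $\tau_0=0$. Invertibility can be tested modulo a nilpotent ideal, so we
may also put the odd coordinates equal to zero.

Give $z^jH^k$ the weight $2j+k$ in the source and the weight $2j+2n-k$ in the
target. Then $z^h$ and $e^{\tau_2/z}$ preserve weights, and the remaining factors
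of $e^{\tau/z}$ are the identity plus terms which raise weights. A Laurent
polynomial all of whose terms have weight $\geq2n$ is a polynomial, on either
side. On such elements $T_\tau=z^he^{\tau/z}$, which is bijective. On the
quotients by them, which have finite rank, $T_\tau$ is block triangular, and its
diagonal blocks are those of $T_{\tau_2}$. At any geometric point $\omega$ of $U$,
(\ref{eqn:SL2}) gives
$$T_\omega f=w^{-1}[e^{-\omega/z}e^{z\Lambda}f]_+.$$
This is a composite of three bijections. So the blocks are square and their
determinants vanish nowhere on $U$. Hence $T_\tau$ is bijective.

The block of weight zero is $1\mapsto V(\tau_2)\nu$. Thus $u_0$ is the sum of
$1/V(\tau_2)$ and a nilpotent element.
\end{proof}

Define $y,p,q\in\cO\otimes H$ and $\Psi\in\cO$ by
\begin{equation}\label{eqn:K}
\begin{gathered}
K(\tau,z)=z^he^{\tau/z}u=\nu+\frac yz+\frac p{z^2}+\frac q{z^3}+\cdots,\\
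\Psi=\tfrac12\bigl(\langle y,p\rangle-\langle\nu,q\rangle\bigr).
\end{gathered}
\end{equation}
A function of even and odd variables will be called {\em algebraic} if the
coefficient of each monomial in the odd variables is an algebraic function of the
even ones.

\begin{proposition}\label{prop:global}
Identify each tangent space of $\cM(H)$ with $H$, and give it the product of $H$
and the metric $g(a,b)=\int u_0^2\,ab$. Then $\cM(H)$ is a Frobenius supermanifold
with flat identity. The map $y:\cM(H)\to H$ is \'etale and gives flat
coordinates, in which the metric is $\langle\cdot,\cdot\rangle$. The potential is
$\Psi$. As a function of $y$, it is algebraic and homogeneous of degree three.
\end{proposition}

\begin{proof}
Let $F_i=z^he^{\tau/z}f_i$, where $f_1$ and $f_2$ are polynomials in $z$. The
pairing only couples opposite eigenvalues of $h$, so
\begin{equation}\label{eqn:pair}
\langle F_1(z),F_2(-z)\rangle=\int f_1(z)f_2(-z).
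\end{equation}
In particular, the left hand side is a polynomial. For a tangent vector $a$,
$$z\partial_aK=z^he^{\tau/z}(au+z\partial_au)=\partial_ay+O(z^{-1}).$$
The constant term of (\ref{eqn:pair}) for $z\partial_aK$ and $z\partial_bK$ is
$$\langle\partial_ay,\partial_by\rangle=g(a,b).$$
Since $g$ is nondegenerate, $y$ is \'etale and gives flat coordinates.

The coefficient of $z^{-2}$ in (\ref{eqn:pair}) for $z\partial_aK$ and $K$ is
$$\langle\partial_ay,p\rangle-\langle\partial_ap,y\rangle
+\langle\partial_aq,\nu\rangle=0.$$
Hence $\partial_a\Psi=\langle p,\partial_ay\rangle$. Now let $\xi,\eta,\zeta$ be
vector fields which are constant in the coordinates $y$. Then
$$z^2\xi\eta K=\xi\eta p+O(z^{-1})
=z^he^{\tau/z}\bigl(\xi(\tau)\eta(\tau)u+zf\bigr)$$
for some polynomial $f$. Pairing this with $z\zeta K$ and taking constant terms,
we obtain
$$\xi\eta\zeta\Psi=\langle\xi\eta p,\zeta y\rangle
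=\int u_0^2\,\xi(\tau)\eta(\tau)\zeta(\tau).$$
So $\Psi$ is a potential for the product of $H$. As $u$ does not involve
$\tau_0$, the derivative of $y$ along the identity field is the constant $\nu$.
Thus the identity is flat.

For a nonzero scalar $c$, put $\tau^c=\sum_kc^{1-k}\tau_k$. Multiplication by
$c^{-k}$ on $H^k$ is an automorphism of the algebra. Hence
$$K(\tau,z/c)=z^he^{\tau^c/z}\,c^{-h}u(\tau,z/c).$$
The polynomial part of this series is $\nu$, so it equals $K(\tau^c,z)$ by
Lemma \ref{lem:T}. Thus $\tau\mapsto\tau^c$ multiplies $y,p,q,\Psi$ by
$c,c^2,c^3,c^3$ respectively. This proves homogeneity.

Finally, the derivatives with respect to $y$ preserve $\cO$. The coefficient in
$\Psi$ of a monomial in the odd components of $y$ is therefore a rational function
of the even components of $\tau$. Because $y$ is \'etale, such a function is
algebraic in the even components of $y$.
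\end{proof}

\subsection{The identification}
Fix $\omega\in U$ and put $v=V(\omega)$.

\begin{lemma}\label{lem:germ}
The map $x=\omega+v\,w(y)$ identifies the formal neighborhood of $\omega$ in
$\cM(H)$ with that of $0$ in $H$. It carries $v^2g$ to the metric $\int ab$, and
\begin{equation}\label{eqn:main}
\Phi^\Lambda(x)=v^2\,\Psi(y)+\tfrac16\int\bigl(x^3-(x-\omega)^3\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau=\omega+t$ with $t\in\fm\otimes H$ even. Since $T_\omega1=v\nu$, we have
$vu\in1+\fm\otimes H[z]$. So $s=t+z\log(vu)$ lies in $\fm\otimes H[z]$. By
(\ref{eqn:SL2}),
$$e^{z\Lambda}e^{s/z}=v\,e^{\omega/z}wK
=e^{\omega/z}\Bigl(1+\frac{\tilde y}z+\frac{\tilde p}{z^2}
+\frac{\tilde q}{z^3}+\cdots\Bigr),$$
where a tilde denotes the image under $vw$. Here we used $\tilde\nu=1$. The left
hand side is $1$ modulo $\fm$. So $x=\omega+\tilde y$ lies in $\fm\otimes H$, and
the series is $J^\Lambda(x)$. The first two assertions now follow from
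Proposition \ref{prop:global} and (\ref{eqn:isometry}). Moreover,
$$J^\Lambda_2=\tilde p+\omega\tilde y+\tfrac12\omega^2,\qquad
J^\Lambda_3=\tilde q+\omega\tilde p+\tfrac12\omega^2\tilde y+\tfrac16\omega^3.$$
Therefore
$xJ^\Lambda_2-J^\Lambda_3=\tilde y\tilde p-\tilde\nu\tilde q+\frac13(x^3-\tilde y^3)$.
Integrating and using (\ref{eqn:isometry}), we get (\ref{eqn:main}).
\end{proof}

The last term in (\ref{eqn:main}) has degree at most two in $x$, so it does not
affect the product. Combining the lemma with Theorem \ref{thm:formula}, we obtain
the main result.

\begin{theorem}\label{thm:main}
Let $X$ be a closed connected oriented manifold with cohomology ring $H$. For
every hard Lefschetz symplectic form $\omega$ on $X$, the de Rham Frobenius
manifold of $(X,\omega)$ is isomorphic to the formal germ at $\omega$ of
$(\cM(H),V(\omega)^2g)$. If $\omega$ is K\"ahler for some complex structure, the
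same holds over $\mathbb C$ for the Dolbeault Frobenius manifold. The potential is
the algebraic function given by (\ref{eqn:K}) and (\ref{eqn:main}).
\end{theorem}

\begin{remark}
The real structure found in \cite{Cao-Zho2} comes from a rational one, since
$\cM(H)$ is defined over $\mathbb Q$. The convergence of the potential follows
from its algebraicity. The factor $V(\omega)^2$ is the one predicted in
\cite{Ber-Sad}.
\end{remark}

\section{Classification}

In this section $\bk$ is $\mathbb R$ or $\mathbb C$, and all manifolds are closed,
connected, symplectic and hard Lefschetz. We write $\Phi=\Phi^\Lambda$ for the
potential of $(X,\omega)$.

\subsection{The quartic term}

\begin{lemma}\label{lem:quartic}
For $a,b,c,e\in H$,
$$\partial_a\partial_b\partial_c\partial_e\Phi(0)=\int a\cdot[[[\Lambda,b],c],e]1.$$
\end{lemma}

\begin{proof}
By Lemma \ref{lem:unique}, $J^{\epsilon\Lambda}(x,z)=J^\Lambda(\epsilon x,\epsilon z)$.
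So the part of $J^\Lambda_2$ which is cubic in $x$ is the derivative of
$J^{\epsilon\Lambda}_2$ at $\epsilon=0$. Denote this derivative by a dot. Let
$\lambda_k=[\cdots[\Lambda,x],\dots,x]1$, with $k$ commutators. At $\epsilon=0$ we
have $s=x$, hence
$$\dot J=z\Lambda e^{x/z}+\frac{\dot s}ze^{x/z}
=\frac{e^{x/z}}z\Bigl(\dot s+z\lambda_1+\frac{\lambda_2}2+\frac{\lambda_3}{6z}
+O(z^{-2})\Bigr).$$
Since $\dot J=O(z^{-2})$ and $\dot s$ is a polynomial, we get
$\dot s=-z\lambda_1-\frac12\lambda_2$ and $\dot J_2=\frac16\lambda_3$. Now use
$\partial_a\Phi=\int aJ_2$ and polarize.
\end{proof}

\subsection{Isomorphisms}
An isomorphism of Frobenius supermanifolds is only required to preserve parity.
We first show that it also respects degrees, in the filtered sense.

\begin{lemma}\label{lem:filtered}
Let $f:H\to H'$ be an isomorphism of superalgebras between Lefschetz algebras.
Then $f(H^{\geq k})=H'^{\geq k}$ for all $k$.
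\end{lemma}

\begin{proof}
The map $f$ identifies the spaces of even nilpotent elements. For a general even
nilpotent $a\in H$, the components of degree two of both $a$ and $f(a)$ have the
hard Lefschetz property. Put $M_i=H^{\geq n-i}$. Then $aM_i\subset M_{i-2}$, and
$a^i:\gr^M_i\to\gr^M_{-i}$ is bijective for $i\geq0$. A finite filtration with
these properties is determined by the nilpotent operator $a$
(Deligne \cite[1.6.1]{Del}). The same applies to $f(a)$, so $f(M_i)=M'_i$. In
particular $n=n'$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:commute}
If $D$ is an operator of degree $-2$ and order $\leq2$ on $H$, then $[\Lambda,D]=0$.
\end{lemma}

\begin{proof}
In the $\mathfrak{sl}_2$-module $\operatorname{End}H$, the vector $D$ has weight
$-2$, and $(\ad L)^3D=0$. In an irreducible module of highest weight at least $4$,
the operator $(\ad L)^3$ is injective in weight $-2$. So $D$ lies in a sum of
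adjoint modules, where it has the lowest weight.
\end{proof}

\begin{theorem}\label{thm:class}
The Frobenius manifolds of $(X,\omega)$ and $(X',\omega')$ are isomorphic if and
only if there is an isomorphism of graded algebras $f:H^*(X)\to H^*(X')$,
preserving the integral, such that $f^{-1}\Lambda_{\omega'}f-\Lambda_\omega$ has
order $\leq2$. In particular, they are isomorphic as soon as their pairings and
their potentials through order four can be identified.
\end{theorem}

\begin{proof}
Let $f_1$ be an even linear isomorphism which preserves the pairings and the terms
of order three and four in the potentials. It is an isomorphism of algebras and
preserves the integral. By Lemma \ref{lem:filtered}, $f=\gr f_1$ is defined, and
it is an isomorphism of graded algebras preserving the integral. The form in
Lemma \ref{lem:quartic} vanishes on homogeneous elements unless their degrees add
up to $2n+2$. So it is preserved by $f$ as well as by $f_1$. Thus
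$D=f^{-1}\Lambda_{\omega'}f-\Lambda_\omega$ satisfies $[[[D,b],c],e]1=0$ for all
$b,c,e$, and it has order $\leq2$.

Conversely, identify the two rings by $f$, and write $\Lambda'=\Lambda+D$ with $D$
of order $\leq2$. By Lemma \ref{lem:commute} and Lemma \ref{lem:Wick},
$$e^{z\Lambda'}e^{s/z}=e^{z\Lambda}e^{zD}e^{s/z}=e^{z\Lambda}e^{s'/z}$$
for some $s'\in\fm\otimes H[z]$. By Lemma \ref{lem:unique}, $J^{\Lambda'}=J^\Lambda$.
Hence the potentials are equal.
\end{proof}

Under a mild hypothesis, the Frobenius manifold determines the symplectic class.

\begin{corollary}\label{cor:Torelli}
Suppose that $b_2(X)\geq2$ and that only finitely many linear automorphisms of
$H^2(X,\mathbb C)$ preserve $V$. Then the Frobenius manifolds of $(X,\omega)$ and
$(X',\omega')$ are isomorphic if and only if some isomorphism of the graded
cohomology rings preserves the integral and sends $\omega$ to $\omega'$.
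\end{corollary}

\begin{proof}
Since $\Lambda$ and $h$ determine $L$, it suffices to show that an operator $D$ of
degree $-2$ and order $\leq2$ is zero. For $a\in H^2$, the operator
$\theta_a=[D,a]-D(a)$ is a derivation of degree zero. It acts on $H^{2n}$ by a
scalar. Its restriction to $H^2$ is therefore a scalar $\ell(a)$ plus an
infinitesimal automorphism of $V$, and the latter is zero by hypothesis. For
$b\in H^2$, the element $\ell(a)b=[[D,a],b]1$ is symmetric in $a$ and $b$. As
$b_2\geq2$, we get $\ell=0$. Hence $(\ad L)^2D=[\theta_\omega,L]=0$. But
$(\ad L)^2$ is injective in weight $-2$.
\end{proof}

\subsection{Cubic potentials}

\begin{theorem}\label{thm:cubic}
The following statements are equivalent:

(a) $\Phi=\frac16\int x^3$.

(b) $\Phi$ is a polynomial.

(c) The fourth derivatives of $\Psi$ with respect to $y$ vanish on $\cM(H)$.

(d) $\Lambda$ has order $\leq2$ on $H$.

\noindent In particular, their validity does not depend on $\omega$.
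\end{theorem}

\begin{proof}
Clearly (a) implies (b). If (b) holds, then by (\ref{eqn:main}) the germ of $\Psi$
at $\omega$ is a polynomial in $y$. It is cubic by homogeneity. Its fourth
derivatives are regular functions on an open subset of an affine superspace, and
their Taylor series at one point vanish. This gives (c). Statement (c) implies (d)
by (\ref{eqn:main}) and Lemma \ref{lem:quartic}. If (d) holds, then
Lemma \ref{lem:Wick} and Lemma \ref{lem:unique} give $J^\Lambda=J^0$, hence (a).
\end{proof}

\subsection{Examples}\label{sec:examples}
For a Riemann surface, $u=1/\int\tau_2$, and (\ref{eqn:main}) becomes
$$\Phi(x)=\frac16\int x^3-\frac{\bigl(\int x_1^2\bigr)^2}{8\int(\omega-x_2)},$$
where $x_k$ is the component of $x$ along $H^k$. The second term is nonzero
exactly when the genus is at least two.

Next let $n=3$ and $\tau\in H^2$. Then $u=q=1/V(\tau)$, $p=\tau/V(\tau)$ and
$y=\tau^2/(2V(\tau))$. Under Poincar\'e duality, $y=d\log V(\tau)$. We find
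$$\Psi=-1/V(\tau)=-V_*(y),$$
where $V_*$ is the multiplicative Legendre transform of
Etingof-Kazhdan-Polishchuk \cite{EKP}, defined by $V_*(d\log V)=1/V$. Suppose that
$b_1=0$. The symmetric form in Lemma \ref{lem:quartic} vanishes when one argument
is $1$, and it requires total degree $8$. So it involves only $H^2$. Hence $\Phi$
is cubic if and only if $V_*$ is a polynomial. Cubic forms with this property are
classified in terms of Jordan algebras; see \cite{EKP} and Pirio-Russo
\cite{Pir-Rus}, and compare the Jordan-Lefschetz pairs of Looijenga-Lunts
\cite{Loo-Lun}.

When $b_2=1$, the function $V_*$ is a monomial. So the potential of a quintic
threefold is cubic. For a smooth hypersurface of bidegree $(3,3)$ in
$\mathbb{CP}^2\times\mathbb{CP}^2$, the form $V=\frac32ab(a+b)$ is equivalent over
$\mathbb C$ to $\frac16(a^3-b^3)$. In the latter coordinates,
$$V_*=\tfrac29\bigl(\alpha^{3/2}-\beta^{3/2}\bigr)^2,\qquad
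(\alpha,\beta)=\frac{(a^2,b^2)}{2V}.$$
The potential of this Calabi-Yau threefold is therefore not rational, and
Corollary \ref{cor:Torelli} applies to it.

For a complex torus, (d) is seen on constant forms. It also holds for a closed
hyperk\"ahler manifold, with K\"ahler forms $\omega_1,\omega_2,\omega_3$. Indeed,
for the first complex structure, one of the operators
$\Lambda_{\omega_2}\pm\sqrt{-1}\Lambda_{\omega_3}$ is induced by contraction with
a parallel holomorphic bi-vector. This contraction preserves harmonic forms and
commutes with $\bar\partial$, so it has order $\leq2$ on the cohomology ring.
Hence so does its real part $\Lambda_{\omega_2}$.

\section{Comparison with quantum cohomology and with the mirror}

\subsection{Quantum cohomology}
Let $(X,\omega)$ be as in the last section, and let $H=H^*(X,\mathbb C)$. By the
axioms of Gromov-Witten theory (Kontsevich-Manin \cite{Kon-Man}), the genus zero
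potential is, up to terms of degree at most two,
$$\Phi^{GW}(\tau)=\frac16\int\tau^3
+\sum_{\beta\neq0}Q^{\omega\cdot\beta}e^{\tau_2\cdot\beta}P_\beta(\tau').$$
Here $\beta$ runs over $H_2(X,\mathbb Z)$ modulo torsion,
$\tau'=\tau-\tau_0-\tau_2$, and $P_\beta$ is the generating polynomial of the
invariants of degree $\beta$. For every $C$, only finitely many $P_\beta$ with
$\omega\cdot\beta\leq C$ are nonzero.

This series defines a Frobenius manifold in two ways, and by {\em quantum
cohomology} we mean either one.

(i) One takes the formal germ at $0$ over the Novikov field $\mathbb K$ of series
$\sum c_iQ^{r_i}$, with $c_i\in\mathbb C$ and $r_i\to+\infty$.

(ii) One puts $Q=1$. One assumes that the series converges absolutely and locally
uniformly when $\operatorname{Re}\tau_2$ lies in some ball and the even part of
$\tau'$ lies in a polydisc about $0$. One takes the germ at any point of this
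domain.

\begin{lemma}\label{lem:transc}
In either case, $\Phi^{GW}$ is algebraic only if all the $P_\beta$ vanish.
\end{lemma}

\begin{proof}
Derivatives of algebraic functions, and their restrictions to linear subspaces,
are algebraic. Fix a monomial in $\tau'$, and let $c_\beta$ be its coefficient in
$P_\beta$. If $\Phi^{GW}$ is algebraic, then so is
$$f(\tau_2)=\sum_{\beta\neq0}c_\beta Q^{\omega\cdot\beta}e^{\tau_2\cdot\beta}.$$

In case (i), suppose that some $c_\beta\neq0$, and let $r$ be the least value of
$\omega\cdot\beta$ for which this happens. Choose $a\in H^2$ such that
$\beta\mapsto a\cdot\beta$ is injective. There is a nonzero polynomial $P$ over
$\mathbb K$ with $P(t,Q^{-r}f(ta))=0$. Scale it so that the least exponent of $Q$
in its coefficients is zero, and then put $Q=0$. This shows that the finite sum
$\sum_{\omega\cdot\beta=r}c_\beta e^{t\,a\cdot\beta}$ is algebraic over
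$\mathbb C(t)$. An entire algebraic function is a polynomial. This contradicts the
linear independence over $\mathbb C[t]$ of distinct exponentials.

In case (ii), let $P(\tau_2,f(\tau_2))=0$ with $P\neq0$. The function $f$ is
periodic under the lattice $2\pi\sqrt{-1}H^2(X,\mathbb Z)$, which is Zariski dense
in $H^2$. So the polynomial $P(\cdot,c)$ is identically zero for every value $c$
of $f$. There are only finitely many such $c$, hence $f$ is constant. Its Fourier
coefficients $c_\beta$, $\beta\neq0$, must vanish.
\end{proof}

\begin{theorem}\label{thm:GW}
The following statements are equivalent:

(a) The quantum cohomology of $X$ is isomorphic to the Frobenius manifold of
$(X,\omega)$, after extension of scalars in case (i).

(b) It is isomorphic to the germ of $\cM(H)$ at some point, with the metric
multiplied by some nonzero constant.

(c) All the $P_\beta$ vanish, and $\Lambda$ has order $\leq2$.
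\end{theorem}

\begin{proof}
Theorem \ref{thm:main} shows that (a) implies (b). An isomorphism as in (b) is
affine in flat coordinates, and it identifies $\Phi^{GW}$ with a constant multiple
of $\Psi$ up to terms of degree at most two. So $\Phi^{GW}$ is algebraic by
Proposition \ref{prop:global}, and all the $P_\beta$ vanish by
Lemma \ref{lem:transc}. Then $\Psi$ is cubic near one point, hence everywhere, and
Theorem \ref{thm:cubic} gives (c). If (c) holds, then both potentials are
$\frac16\int x^3$, which gives (a).
\end{proof}

Thus the first conjecture of \cite{Cao-Zho1} is false for every K\"ahler manifold
with a nonzero genus zero invariant of nonzero degree. The quintic threefold, with
its $2875$ lines, is an example. The conjecture is true for complex tori and for
hyperk\"ahler manifolds. These satisfy the condition on $\Lambda$ by
\S\ref{sec:examples}, and they deform to K\"ahler manifolds without rational
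curves.

\subsection{The mirror of the quintic}
We use two facts about the mirror quintic family from Candelas-de la
Ossa-Green-Parkes \cite{COGP}. Its holomorphic volume form has four linearly
independent periods, and the monodromy about the conifold point is a transvection.

\begin{proposition}
Let $Y$ be a smooth member of the mirror quintic family. The Barannikov-Kontsevich
Frobenius manifold of $Y$ is not isomorphic to the Dolbeault Frobenius manifold of
a quintic threefold.
\end{proposition}

\begin{proof}
Otherwise its potential $\Phi$ is cubic, by \S\ref{sec:examples}. Let $\Omega$ be
a holomorphic volume form on $Y$. For $0\leq j\leq3$, let $e_j$ be a harmonic
generator of the line $H^j(Y,\Lambda^jTY)$. Restrict to $x=te_1$. By Tian
\cite{Tia} and Todorov \cite{Tod}, one can choose $\Gamma$ to be a convergent
$TY$-valued $(0,1)$-form which describes the Kuranishi family $Y_t$, and then
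$e^\Gamma\vdash\Omega$ is a holomorphic volume form on $Y_t$. Pair it with the
basis $e_j\vdash\Omega$ of $H^3(Y,\mathbb C)$. By Lemma \ref{lem:potential}, the
results are, up to nonzero constants,
$$1,\qquad t,\qquad\Phi'(t),\qquad t\Phi'(t)-2\Phi(t).$$
Here $\Phi(t)=ct^3$, and $c\neq0$ because the periods are independent. So the
period map takes its values in a twisted cubic in $\mathbb{CP}^3$. By analytic
continuation, the monodromy preserves this curve. A nontrivial unipotent
transformation which preserves a twisted cubic has a single Jordan block, so it is
not a transvection. This is a contradiction.
\end{proof}

\section{The identification on cochains}\label{sec:chain}

\subsection{Trivializations}
In this section all algebras are $\mathbb Z$-graded, and $\delta,\Delta,\Lambda$
have degrees $1,-1,-2$. A {\em trivialization} of a dGBV algebra is a series
$\Theta=1+\sum_{i\geq1}z^i\Theta_i$ of operators, with $\Theta_i$ of degree $-2i$,
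such that
$$\Theta\delta=(\delta+z\Delta)\Theta.$$
Morphisms of trivialized dGBV algebras are required to commute with the
$\Theta_i$. We write $\simeq$ for a chain of quasi-isomorphisms. A trivialized
algebra is {\em formal} if it is $\simeq$ to one with $\delta=0$. By
Khoroshkin-Markarian-Shadrin \cite{KMS}, a trivialized dGBV algebra is
functorially a hypercommutative algebra on the same complex.

We call $\Theta$ {\em normalized} if every cohomology class has a representative
$a\in Z$ with $\Theta a=a$. Condition (3) of admissibility provides a contraction
of $(\cA,\delta)$ onto its cohomology, with representatives in $Z$ and with a
homotopy $G$ which anticommutes with $\Delta$. The trivialization
$\Theta=1+zG\Delta$ is then normalized. This is the trivialization used by
Cirici-Horel \cite[Lemma 2.4 and Proposition 2.11]{Cir-Hor}.

\begin{lemma}\label{lem:path}
Let $\cA$ be exact and admissible, with a normalized trivialization $\Theta$. Then
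$S=e^{-z\Lambda}\Theta$ commutes with $\delta$ and induces $e^{-z\Lambda_H}$ on
$H$, and
$$(\cA,\delta,\Delta,\Theta)\simeq(\cA,\delta,0,S).$$
\end{lemma}

\begin{proof}
By (\ref{eqn:gauge}), $S$ commutes with $\delta$. If $a\in Z$ and $\Theta a=a$,
then $Sa=e^{-z\Lambda}a$, which gives the action on $H$. On $\cA[t,dt]$ put
$$\tilde\delta=\delta+dt\,\partial_t,\qquad
\tilde\Delta=[t\Lambda,\tilde\delta]=t\Delta-dt\,\Lambda,\qquad
\tilde\Theta=e^{zt\Lambda}S.$$
The operator $\tilde\Delta$ has order $\leq2$ and commutes with $t\Lambda$. So
$\tilde\delta+z\tilde\Delta=e^{zt\Lambda}\tilde\delta e^{-zt\Lambda}$, and this
operator has square zero. Thus $\cA[t,dt]$ is a trivialized dGBV algebra.
Evaluation at $t=1$ and at $t=0$ gives the required quasi-isomorphisms.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $(\cB,\delta,0,S)$ and $(\cB',\delta,0,S')$ be trivialized dGBV algebras with
$\Delta=0$. Let $\phi:\cB\to\cB'$ be a quasi-isomorphism of differential graded
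algebras such that $S'\phi=\phi S$ on cohomology. Then
$(\cB,\delta,0,S)\simeq(\cB',\delta,0,S')$.
\end{lemma}

\begin{proof}
Since we work over a field, $S'_i\phi-\phi S_i=\delta k_i+k_i\delta$ for some
linear maps $k_i:\cB\to\cB'$. Let $\mathcal C$ be the differential graded algebra
of pairs $(b,\alpha)\in\cB\times\cB'[t,dt]$ with $\alpha|_{t=0}=\phi b$. The maps
$(b,\alpha)\mapsto b$ and $(b,\alpha)\mapsto\alpha|_{t=1}$ are quasi-isomorphisms.
For $i\geq1$ put
$$S''_i(b,\alpha)=\Bigl(S_ib,\ S'_i\alpha-\tilde\delta\bigl((1-t)k_ib\bigr)
-(1-t)k_i\delta b\Bigr).$$
The second entry equals $\phi S_ib$ at $t=0$ and $S'_i(\alpha|_{t=1})$ at $t=1$.
So $S''_i$ is a chain map of $\mathcal C$, and the two quasi-isomorphisms carry it
to $S_i$ and $S'_i$.
\end{proof}

\subsection{Formality}
Let $\cB$ be a commutative differential graded algebra. Every endomorphism of the
cohomology of $\cB$ is induced by a chain map. Hence Lemma \ref{lem:transfer} can
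be applied at each step of a chain of quasi-isomorphisms which starts from $\cB$.
We arrive at the following result.

\begin{theorem}\label{thm:chain}
Let $(X,\omega)$ be a closed connected hard Lefschetz symplectic manifold, and
give its de Rham algebra a normalized trivialization.

(a) Up to $\simeq$, this trivialized dGBV algebra depends only on the real
homotopy type of $X$ together with the class $\omega$.

(b) It is formal if and only if $X$ is formal. In that case it is $\simeq$ to
$(H^*(X),0,0,e^{-z\Lambda_\omega})$.

(c) If $X$ is K\"ahler, then its complexified de Rham algebra and its Dolbeault
algebra, with any normalized trivializations, are both $\simeq$ to
$(H^*(X,\mathbb C),0,0,e^{-z\Lambda_\omega})$.
\end{theorem}

\begin{proof}
We saw in the proof of Theorem \ref{thm:formula} that $\Lambda_H=\Lambda_\omega$.
By Lemma \ref{lem:path}, we may replace $\Delta$ by $0$, and $\Theta$ by a series
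of chain maps which induces $e^{-z\Lambda_\omega}$. A chain of quasi-isomorphisms
of de Rham algebras which preserves the class $\omega$ also preserves
$\Lambda_\omega$. So (a) follows from Lemma \ref{lem:transfer}. The same lemma
gives the assertion in (b) for formal $X$. The converse in (b) is obtained by
forgetting $\Delta$ and $\Theta$. For (c), the $\partial\bar\partial$-lemma makes
both underlying differential graded algebras formal \cite{DGMS}, and the same
argument applies.
\end{proof}

\begin{remark}
Part (c) recovers \cite[Theorem 4.4]{Cir-Hor} and identifies the formal model.
Both alternatives in (b) occur, since Cavalcanti \cite{Cav} constructed closed
hard Lefschetz symplectic manifolds which are not formal. By
Theorem \ref{thm:main}, their Frobenius manifolds nevertheless depend only on the
cohomology ring, the integral and the class $\omega$.
\end{remark}

\end{document}
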